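\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainLemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pb}{\mathrm{PB}}
\newcommand{\udt}{\mathrm{UDT}}
\newcommand{\msscf}{\mathrm{MSSC}_f}
\newcommand{\umsscf}{\mathrm{UMSSC}_f}
\newcommand{\pbc}{\mathrm{PB}^c}
\newcommand{\udtc}{\mathrm{UDT}^c}
\newcommand{\msscfc}{\mathrm{MSSC}_f^c}
\newcommand{\umsscfc}{\mathrm{UMSSC}_f^c}

\title{Lossless Reductions for Pandora's Box with Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
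\maketitle

We study Pandora's Box ($\pb$) when the values of the $n$ boxes follow an arbitrary distribution with $m$ scenarios and the benchmark is the optimal fully adaptive policy. Chawla, Gergatsouli, McMahan and Tzamos~\cite{CGMT23} showed that an $\alpha$-approximation for Uniform Decision Tree ($\udt$) yields an $O(\alpha\log\alpha)$-approximation for $\pb$. Their converse reduction loses a constant factor.

Our main result removes both losses. For every $\alpha\ge2$, an $\alpha$-approximation for any one of $\pb$, $\udt$ and Min Sum Set Cover with Feedback gives an $\alpha$-approximation for the other two, with a polynomial increase in instance size. When boxes have arbitrary opening costs, we reduce $\pb$ to $\udt$ with test costs, losing a factor $1+o(1)$ and using $m^{1+o(1)}$ scenarios.

We also give an $O(\log m/\log k)$-approximation for arbitrary costs that runs in time $n^{O(k)}$ times a polynomial. This yields ratio $\e\log m$ in polynomial time for every $\e>0$, and a constant ratio in subexponential time.

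\section{Introduction}

A searcher who must pay to inspect each alternative has to decide what to inspect next and when to settle. Weitzman~\cite{Wei79} modeled this as the Pandora's Box problem. Each of $n$ boxes hides a random value and can be opened at a known cost. The goal is to minimize the opening costs plus the smallest value found. For independent values an index rule is optimal. For correlated values, a box also carries information about the other boxes, and a good policy must weigh this information against the chance of finding a small value.

Chawla, Gergatsouli, McMahan and Tzamos~\cite{CGMT23} related the correlated problem to Uniform Decision Tree, in which one must identify a uniformly random scenario by running tests. Their reduction turns a ratio $\alpha$ for $\udt$ into a ratio $O(\alpha\log\alpha)$ for $\pb$. This leaves room for values, stopping decisions and non-uniform probabilities to make $\pb$ the harder problem. \textbf{We show that they do not: the two problems admit the same approximation ratios.}

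\subsubsection*{Contribution 1: An exact equivalence.}
The reduction of~\cite{CGMT23} replaces values by a sequence of thresholds, and one scenario may be charged at about $\log\alpha$ of them. We keep the values and express them as search time. Each scenario receives a hidden key, and accepting a value $v$ becomes a search for the key that takes about $v$ steps. We arrange the search so that it behaves like a sequence of independent coin flips. An unfinished search then gives a policy no advantage, and the reduction loses only an additive constant. Solving the first few levels of the policy exactly saves more than this constant, so the ratio is preserved. In the converse direction, we show that guessing the scenario never helps in $\udt$.

\subsubsection*{Contribution 2: Arbitrary opening costs.}
With arbitrary costs an additive loss of one box is no longer small. Here we let each box reveal a short password for every value level that it attains, and stopping at a level requires its password. Together with widely spaced phases, this gives a reduction that loses a factor $1+o(1)$ and has nearly linear size. It therefore preserves even the leading constant of a logarithmic ratio.

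\subsubsection*{Contribution 3: Trading time for approximation.}
The best previous polynomial-time ratio for $\pb$ was $O(\log m)$. Constant ratios in subexponential time were known only for unit costs~\cite{CGMT23}. We obtain ratio $O(\log m/\log k)$ in time $n^{O(k)}$ times a polynomial, for arbitrary costs. The main observation is that $\Omega(\log k)$ bits of a policy's progress can be reproduced by fewer than $k$ adaptive steps followed by one non-adaptive batch. The result extends to $\udt$ with test costs. Li, Liang and Mussmann~\cite[Section 9]{LLM20} asked whether their results extend to that setting, and this answers the question for the subexponential algorithm.

\medskip
Two questions about non-unit costs remain open here. The reduction from $\udt$ back to $\pb$ still loses a constant factor when tests have costs, and we do not reduce the problems with costs to those with unit costs. We also prove no new lower bounds.

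\subsection{Related work}
Correlated Pandora's Box was introduced in~\cite{CGTTZ20}. That paper compares against policies that open boxes in a fixed order. For this weaker benchmark the ratio was improved in~\cite{GT23}, and Bansal, Huang and Zhu~\cite{BHZ25} reached the optimal value $4$.

For decision trees, $O(\log m)$-approximations are known for arbitrary costs and probabilities~\cite{GNR17,CLS17,NKN20,ZN25,Szy26}. For unit-cost $\udt$, Li, Liang and Mussmann~\cite{LLM20} proved that the greedy algorithm has ratio $O(\log m/\log\opt)$, and gave a $(9+\e)/\delta$-approximation in time $n^{\tilde O(m^\delta)}$. Ratios below $4$ are NP-hard for Min Sum Set Cover~\cite{FLT04} and for $\udt$~\cite{CPRAM11}.

We build on several earlier ideas. The feedback version of Min Sum Set Cover, the outside option, elements indexed by a box and a value, copies of scenarios that simulate a payment, and elements that guess a scenario all come from~\cite{CGMT23}. Entropy accounting and exhaustive search over the top of a tree are used in~\cite{LLM20}. Batches chosen by submodular maximization appear in~\cite{GNR17,CLS17,Szy26}, and the greedy rule for a budget is classical~\cite{KMN99}. Shifted geometric phases are standard for minimum latency problems~\cite{GK98}.

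\section{Preliminaries}

\subsubsection*{Uniform Decision Tree}
In $\udt$ there are $m$ equally likely scenarios and $n$ tests. A test may have any number of outcomes, and every two scenarios differ on some test. A policy runs tests adaptively until one scenario remains consistent with the outcomes. We minimize the expected cost of the tests.

\subsubsection*{Pandora's Box}
In $\pb$ there are $n$ boxes and $m$ distinct scenarios. Scenario $s$ has probability $p_s>0$ and gives box $j$ the value $v_j(s)\in\mathbb{Q}_{\ge0}\cup\{\infty\}$. We assume that $\mu_s=\min_j v_j(s)$ is finite. A policy opens boxes adaptively and then stops. It pays the opening costs plus the smallest value seen. We fix an optimal policy $\pi^*$ and write $o_s$ for its cost in scenario $s$, so that $\opt=\E[o_s]$.

\subsubsection*{Min Sum Set Cover with Feedback}
In $\msscf$ there are $n$ elements and a distribution over $m$ scenarios. Each element covers a given set of scenarios, and every scenario is covered by some element. When element $j$ is selected and fails to cover the realized scenario $s$, it returns feedback $f_j(s)$. A policy selects elements adaptively until the scenario is covered, and we minimize the expected cost. In $\umsscf$ the distribution is uniform, and different scenarios may behave identically.

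\subsubsection*{Conventions and notation}
Tests, boxes and elements have cost $1$, unless the problem name has a superscript $c$. In that case they have positive rational costs $c_j$, the smallest being $c_{\min}$. Logarithms are base $2$ and $m\ge2$. Policies are deterministic and are represented as trees, with only those branches that some scenario reaches. We may let a policy open a box twice, since skipping the repetition only helps. The \emph{total cost} of a policy on a uniform instance is the sum of its costs over the scenarios. The \emph{sub-instance} on a set $S$ of scenarios has the conditional distribution on $S$ and all boxes closed.

Ratios $\alpha(n,m)$ are nondecreasing in both arguments. A reduction may call the given algorithm, the \emph{oracle}, polynomially many times.

We use two facts about unit-cost $\pb$. First, we can open boxes on which the consistent scenarios disagree until one scenario is left, and then open its best box. This \emph{fallback} costs at most $m+\mu_s$. Second, we may assume that $\pi^*$ opens at most $m$ boxes in every scenario. Indeed, a box on which all consistent scenarios agree can be skipped, and opened at the end if its value is the one selected.

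\section{Roadmap of the Reductions and Implications}

Table~\ref{tab} compares our results with those of~\cite{CGMT23}. An arrow $A\to B$ means that an algorithm for $B$ is used to solve $A$.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
 & \cite{CGMT23} & This paper\\
\hline
$\pb\to\udt$ & $O(\alpha\log\alpha)$ & $\alpha$\\
$\udt\to\pb$ & $O(\alpha)$ & $\alpha$\\
$\pbc\to\udtc$ & $O(\alpha\log\alpha)$ & $(1+o(1))\alpha$\\
Ratio in polynomial time & $O(\log m)$ & $\e\log m$ for every $\e>0$\\
Ratio in time $n^{\tilde O(m^\delta)}$ & $\tilde O(1/\delta)$, unit costs & $O(1/\delta)$, arbitrary costs\\
\hline
\end{tabular}
\caption{Summary of results. In the first three rows, $\alpha$ is the ratio of the oracle on the instances that the reduction builds.}
\label{tab}
\end{table}

\subsection{The equivalence}

\begin{theorem}[Exact equivalence]\label{thm:main}
Suppose that one of $\pb$, $\msscf$, $\umsscf$ and $\udt$ has a polynomial-time $\alpha(n,m)$-approximation, where $\alpha\ge2$. Then each of the four has a polynomial-time $\alpha(n',m')$-approximation, with $n'=\tilde O(nm^2)$ and $m'=\tilde O(m^3)$.
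\end{theorem}

The condition $\alpha\ge2$ costs nothing, since ratios below $4$ are NP-hard for all four problems. The theorem follows from the reductions
\[
\pb\ \xrightarrow{\text{Thm.~\ref{thm:pb}}}\ \umsscf\ \subseteq\ \msscf\ \xrightarrow{\text{Claim~\ref{cl:special}}}\ \pb,
\qquad
\umsscf\ \xrightarrow{\text{Claim~\ref{cl:twins}}}\ \udt\ \xrightarrow{\text{Thm.~\ref{thm:udt}}}\ \umsscf .
\]
Our instances are larger than those of~\cite{CGMT23}, which have about $m^2$ scenarios. For arbitrary costs we accept a small loss in the ratio and obtain much smaller instances.

\begin{theorem}[Arbitrary costs]\label{thm:costs}
Let $m\ge4$ and $0<\e<1$. An $\alpha(n,m)$-approximation for $\udtc$ or for $\umsscfc$ gives a $(1+\e)\,\alpha(n+\Delta,m\Delta)$-approximation for $\pbc$, where
\[
\Delta=2^{O(\e^{-3}(\log\log m)^2)} .
\]
The reduction runs in time polynomial in $\Delta$ and the input size. In particular, $\e=(\log m)^{-1/4}$ gives a loss of $1+o(1)$ with $\Delta=m^{o(1)}$.
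\end{theorem}

\subsection{Approximating Pandora's Box}

\begin{theorem}\label{thm:alg}
For every integer $2\le k\le m$, $\pbc$ has a $(300\log m/\log k)$-approximation that runs in time $n^{O(k)}$ times a polynomial in the input size.
\end{theorem}

Take $k$ to be a large constant, or $k=\lceil m^\delta\rceil$. With Claims~\ref{cl:special} and~\ref{cl:four} we obtain the following.

\begin{corollary}
Each of $\pbc$, $\msscfc$ and $\udtc$ has
\begin{itemize}
\item for every fixed $\e>0$, a polynomial-time algorithm with ratio $\e\log m$ for all large $m$;
\item for every $\delta\in(0,1)$, an $O(1/\delta)$-approximation in time $(n+m)^{O(m^\delta)}$ times a polynomial.
\end{itemize}
\end{corollary}

Proposition~\ref{prop:few} also gives a polynomial-time ratio of $o(\log m)$ for unit-cost boxes that each take a bounded number of values.

\section{Connecting Pandora's Box and $\msscf$}\label{sec:pb}

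One direction is the observation of~\cite{CGMT23} that $\msscf$ is a special case of $\pb$. We recall its proof in Appendix~\ref{app}.

\begin{claim}[\cite{CGMT23}]\label{cl:special}
An $\alpha(n,m)$-approximation for $\pb$ gives an $\alpha(n,m)$-approximation for $\msscf$. The same holds with costs.
\end{claim}

This section proves the other direction.

\begin{theorem}[$\pb$ to $\umsscf$]\label{thm:pb}
An $\alpha(n,m)$-approximation for $\umsscf$ with $\alpha\ge2$ gives an $\alpha(n',m')$-approximation for $\pb$, where $n'=\tilde O(nm^2)$ and $m'=\tilde O(m^3)$.
\end{theorem}

We first give a reduction with an additive loss, and then remove that loss. Below, $\alpha$ stands for $\alpha(n',m')$.

\begin{mainLemma}\label{lem:additive}
With one oracle call we can compute a $\pb$ policy of expected cost at most $\alpha(\opt+4)$.
\end{mainLemma}

\begin{lemma}\label{lem:absorb}
Let $\alpha\ge2$ and let $a$ be a fixed positive integer. Consider a unit-cost instance of $\pb$ or $\udt$. Suppose that for every set $S$ of scenarios we can compute a policy for the sub-instance on $S$ of expected cost at most $\alpha(\opt(S)+a)$. Then polynomially many such computations give an $\alpha$-approximation.
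\end{lemma}

\paragraph{Putting it all together.}
Theorem~\ref{thm:pb} follows by applying Main Lemma~\ref{lem:additive} to sub-instances and using Lemma~\ref{lem:absorb} with $a=4$.

\subsection{Main tool: paying a value by searching for a key}

For integers $w,\ell\ge1$ define
\[
r_w=\frac{w}{w+1},\qquad I_{w,\ell}=\big(r_w^{\ell},\,r_w^{\ell-1}\big].
\]
Let a key be uniform in $(0,1]$. Testing the intervals $I_{w,1},I_{w,2},\dots$ in order finds it with probability $1/(w+1)$ at each step. The next lemma says that no mixture of intervals does better than independent coins with these probabilities, up to rounding.

\begin{lemma}\label{lem:keys}
For any intervals $I_{w_1,\ell_1},\dots,I_{w_t,\ell_t}$, at least $M\prod_{i=1}^t r_{w_i}-t$ of the points $1/M,2/M,\dots,1$ lie outside their union.
\end{lemma}
\begin{proof}
The substitution $x=e^{-y}$ turns Lebesgue measure on $(0,1]$ into the density $e^{-y}$ on $[0,\infty)$. It maps $I_{w,\ell}$ to an interval of length $\ln(1/r_w)$. The density is decreasing, so a set of length at most $Y$ has mass at most $1-e^{-Y}$. Hence the union $U$ has measure $|U|\le1-\prod_i r_{w_i}$. As $U$ consists of at most $t$ disjoint intervals, it contains at most $M|U|+t$ of the points.
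\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{lem:additive}]
The proof has five steps.

\paragraph{Capping the values.}
Let $g(x)=\E[(\mu_s-x)^+]$. We choose $V\in\{m,2m,\dots,(\lceil\log m\rceil+2)m\}$ such that
\begin{equation}\label{eq:cap}
g(V-m)\le 2g(V)+1 .
\end{equation}
Such a $V$ exists. If~\eqref{eq:cap} fails for $V=m$, then $2g(m)+1<g(0)\le g(m)+m$, so $g(m)<m$. Each further failure halves $g$, and~\eqref{eq:cap} holds as soon as $g(V-m)\le1$.

Set
\[
N=\lceil Cm^3\log^6m\rceil,\qquad L=(V+1)\lceil1+\ln N\rceil,\qquad H=2L\lceil\log 2N\rceil .
\]
Since $H=O(m\log m\log^2N)$, a large enough absolute constant $C$ ensures that $N\ge2mH^2$.

\paragraph{Construction of the instance.}
Replace scenario $s$ by $M_s=\lceil Np_s\rceil$ copies, with keys $1/M_s,2/M_s,\dots,1$. There are at most $2N$ copies, all equally likely. For a box $j$ and $w\in[V]$, call the pair $(j,w)$ \emph{valid} for $s$ if $w=V$ or $v_j(s)<w$. There are two kinds of elements.
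\begin{itemize}
\item The \emph{box element} $j$ covers nothing and returns $v_j(s)$.
\item For $w\in[V]$ and $\ell\in[L]$, the \emph{stop element} $(j,w,\ell)$ covers a copy of $s$ if $(j,w)$ is valid for $s$ and the key lies in $I_{w,\ell}$. Its feedback is constant.
\end{itemize}
The number of elements is $n+nVL=\tilde O(nm^2)$.

The \emph{sweep} of $(j,w)$ is the sequence $(j,w,1),\dots,(j,w,L)$. Since $r_w^L<1/N$, the sweep of a valid pair covers all copies of $s$. At most a fraction $r_w^\ell$ of these copies survive $\ell$ steps. So they pay at most $\sum_{\ell\ge0}r_w^\ell=w+1$ on average.

\paragraph{Bounding the optimum.}
Follow $\pi^*$ using box elements. When it selects the value $v$ of box $j$, sweep $(j,w)$ with $w=\min\{\lfloor v\rfloor+1,V\}$. This pair is valid. As $v\ge\mu_s$, we have
\[
w+1\le\min\{v,V\}+2\le v-(\mu_s-V)^++2 .
\]
The average cost of a copy of $s$ is therefore at most $o_s-(\mu_s-V)^++2$. It is also at most $m+V+1$. Since $M_s\le Np_s+1$, the optimal total cost is at most
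\begin{equation}\label{eq:complete}
N\big(\opt-g(V)+2\big)+m(m+V+1)\le N\big(\opt-g(V)+3\big).
\end{equation}

\paragraph{Constructing the policy.}
Call the oracle and process its tree bottom-up. Whenever the copies at a node pay more than $L$ further steps on average, replace the subtree by the sweep of $(1,V)$, which covers everything. The cost does not increase. Call the result $\tau$. By Markov's inequality, fewer than half of the copies at any node of $\tau$ need more than $2L$ further steps. Hence $\tau$ selects at most $H$ elements on every path.

Our $\pb$ policy walks down $\tau$. At a box element it opens the box and follows the branch of the value seen. At a stop element $(j,w,\ell)$ it flips a fresh coin that shows heads with probability $1/(w+1)$.
\begin{itemize}
\item On tails, it moves to the next node.
\item On heads with $w<V$, it opens box $j$. It stops if $v_j(s)<w$, and otherwise moves to the next node.
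\item On heads with $w=V$, it runs the fallback and ends.
\end{itemize}
If the next node does not exist in $\tau$, it also runs the fallback.

\paragraph{Bounding the final cost.}
Fix $s$. Let $e_1,\dots,e_{t^*}$ be the elements that $\tau$ selects when box elements return the values of $s$ and nothing covers, up to the point where $\tau$ is undefined. Then $t^*\le H$. Every copy of $s$ follows this sequence until it is covered. Let $x(t)$ be the number of copies of $s$ that are uncovered after $t$ steps. We have $x(t^*)=0$, and the copies of $s$ have total cost $C_s=\sum_{t<t^*}x(t)$.

Let $\sigma(t)$ be the probability that our policy has not ended after processing $e_1,\dots,e_t$. This is the product of $r_w$ over those stop elements among them whose pair is valid for $s$. By Lemma~\ref{lem:keys},
\[
\sigma(t)\le\frac{x(t)+H}{M_s}.
\]
The fallback costs at most $V+z_s$, where $z_s=(\mu_s+m-V)^+$, and it is run at most once. Apart from $z_s$, each step costs at most $1$ in expectation. Indeed, a box element costs $1$, and a stop element costs at most $w+1$ with probability $1/(w+1)$, including any value selected. Using $V\le H$, the expected cost in scenario $s$ is at most
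\[
\sum_{t<t^*}\sigma(t)+V\sigma(t^*)+z_s\le\frac{C_s+2H^2}{M_s}+z_s .
\]
Now multiply by $p_s\le M_s/N$ and sum. By~\eqref{eq:complete}, \eqref{eq:cap} and $\alpha\ge2$, the expected cost is at most
\[
\frac{\sum_sC_s}{N}+\frac{2mH^2}{N}+g(V-m)\le\alpha\big(\opt-g(V)+3\big)+1+2g(V)+1\le\alpha(\opt+4).
\]
There is one coin for each node of $\tau$, and the expected cost is computable in polynomial time for any partial assignment of the coins. We can thus fix them one by one without increasing it.
\end{proof}

\subsection{Removing the additive loss}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $D=2a+2$. Consider the policies that act arbitrarily for up to $D$ steps and, if they have made $D$ steps, switch to the given routine on the consistent scenarios. There are at most $m(n+1)^D$ histories of length at most $D$. Dynamic programming over them finds the best policy of this form.

One candidate copies the first $D$ steps of an optimal policy. Let $h$ be a history of length $D$ of that optimal policy, and let $S$ be the set of scenarios consistent with $h$. Let $R$ be the expected amount that the optimal policy still pays after $h$, including the selected value in the case of $\pb$. Then $\opt(S)\le R+1$. For $\udt$ we just continue the optimal policy. For $\pb$ we first reopen the best box of $h$. Conditioned on $h$, the candidate therefore pays at most
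\[
D+\alpha(R+a+1)\le\alpha(D+R),
\]
because $(\alpha-1)D\ge\alpha D/2=\alpha(a+1)$. The optimal policy pays $D+R$. In scenarios that end before $D$ steps, the two policies pay the same.
\end{proof}

\section{Connecting $\msscf$ and Uniform Decision Tree}

The reductions of~\cite{CGMT23} between these problems turn $\alpha$ into $\alpha+1$ in one direction and into $O(\alpha)$ in the other. We make both exact.

\begin{claim}\label{cl:twins}
An $\alpha(n,m)$-approximation for $\udt$ gives an $\alpha(n,2m)$-approximation for $\umsscf$. The same holds with costs.
\end{claim}
\begin{proof}
Replace each scenario $s$ by two twins. Test $j$ returns the name of the twin if element $j$ covers $s$, and returns $f_j(s)$ otherwise. Only covering tests separate twins. So a twin is identified exactly when its first covering test is run, and until then the outcomes equal the feedback. Policies for the two instances thus correspond, with equal expected costs.
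\end{proof}

\begin{theorem}[$\udt$ to $\umsscf$]\label{thm:udt}
An $\alpha(n,m)$-approximation for $\umsscf$ with $\alpha\ge2$ gives an $\alpha(n+m,m)$-approximation for $\udt$.
\end{theorem}
\begin{proof}
We use the instance of~\cite{CGMT23}. Each test becomes an element that covers nothing and returns the outcome of the test. Each scenario $s$ gets a \emph{guess element} that covers only $s$ and has constant feedback. Adding a guess at every leaf of an optimal decision tree shows that the new optimum is at most $\opt+1$.

We claim that a policy of total cost $C$ on a set $S$ can be turned into a decision tree for $S$ of total cost at most $C$, in which every test splits the scenarios that reach it. We use induction on the policy. If $|S|=1$, take the empty tree. If the first element is a test, apply induction to its branches, and drop the test if it does not split $S$. A guess of a scenario outside $S$ is dropped.

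The remaining case is a guess of some $s\in S$, which contributes $|S|$ to $C$. By induction we have a tree for $S\setminus\{s\}$ of total cost at most $C-|S|$. Every test in it splits, so its depth is at most $|S|-2$. Send $s$ down this tree. If $s$ produces an outcome that has no branch, give it a new leaf. Otherwise $s$ reaches the leaf of some scenario $t$, and we add a test that separates $s$ from $t$. In both cases $s$ pays at most $|S|-1$, and the other scenarios pay at most $1$ more in total. This proves the claim.

The conversion takes polynomial time, so we obtain a tree of expected cost at most $\alpha(\opt+1)$. The same holds for every sub-instance, and Lemma~\ref{lem:absorb} finishes the proof.
\end{proof}

The bound on the depth uses unit costs. With arbitrary costs we keep the constant-factor reduction of~\cite{CGMT23}, and give a short proof in Appendix~\ref{app}.

\begin{claim}[after \cite{CGMT23}]\label{cl:four}
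An $\alpha(n,m)$-approximation for $\umsscfc$ gives a $4\alpha(n+m,m)$-approximation for $\udtc$.
\end{claim}

\section{Boxes with Non-Unit Costs}

We now prove Theorem~\ref{thm:costs}. By Claim~\ref{cl:twins} it suffices to use an oracle for $\umsscfc$. Let $\alpha$ be its ratio on the largest instance that we build.

As in~\cite{CGMT23}, we work in phases. In each phase a policy may \emph{quit} at any time and pay a penalty $T$ instead of a value. Unlike there, values below $T$ are paid in full. Define
\[
\varphi_T(o)=\begin{cases}o&\text{if }o\le T,\\ 2T&\text{if }o>T,\end{cases}
\qquad\qquad \beta=(1+\e)^2\alpha .
\]

\subsection{A single phase}

\begin{mainLemma}\label{lem:phase}
Let $A$ be a set of scenarios, $T>0$, and $Q\ge2/\e$ an integer. With one oracle call we can compute a policy for the sub-instance on $A$ whose expected cost, including the penalty $T$ for quitting, is at most
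\[
\beta\big(\E[\varphi_T(o_s)\mid s\in A]+4T/Q\big).
\]
The oracle instance has at most $n+\Delta'$ elements and $m\Delta'$ scenarios, where $\Delta'=2^{O(\e^{-1}\log^2Q)}$.
\end{mainLemma}

\begin{proof}
Let $\bar p_s$ be the conditional probabilities on $A$, and write $\Phi=\E[\varphi_T(o_s)\mid s\in A]$ and $\eta=T/Q$. Let $r$ be the least integer with $(1+\e)^r\ge Q$. Define levels $u_i=T(1+\e)^{i-r}$ for $0\le i\le r$, so that $\eta/2\le u_0\le\eta$. Set
\[
G=\lceil2Q/\e\rceil,\qquad P=GQ,\qquad N=mQ .
\]

\paragraph{Construction of the instance.}
For each $s\in A$ and each vector of \emph{passwords} $\kappa=(\kappa_0,\dots,\kappa_{r-1})\in[P]^r$, create $M_s=\lceil N\bar p_s\rceil$ identical copies of $(s,\kappa)$. There are three kinds of elements.
\begin{itemize}
\item The \emph{box element} $j$ costs $c_j$ and covers nothing. It returns $v_j(s)$ and every $\kappa_i$ with $u_i\ge v_j(s)$.
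\item For $i<r$ and $y\in[P]$, the \emph{stop element} $(i,y)$ costs $u_i$ and covers the copies with $\kappa_i=y$. Its feedback is constant.
\item The \emph{quit element} costs $T$ and covers everything.
\end{itemize}
There are $n+rP+1$ elements and at most $2mQP^r$ copies. Since $r=O(\e^{-1}\log Q)$ and $\log P=O(\log Q)$, the size is as stated. We divide all total costs by $NP^r$.

\paragraph{Bounding the optimum.}
Follow $\pi^*$, but quit if the next box would bring the opening cost above $T$. Suppose that $\pi^*$ stops with value $v$. If $v>u_{r-1}$, quit. Otherwise take the least $i$ with $u_i\ge v$ and select $(i,\kappa_i)$, whose password has been revealed. This last payment is at most $\min\{T,(1+\e)v+\eta\}$. So a copy of $s$ pays at most $(1+\e)\varphi_T(o_s)+\eta$, and never more than $2T$. Since $M_s\le N\bar p_s+1$, the normalized optimum is at most
\[
(1+\e)\Phi+\eta+2Tm/N=(1+\e)\Phi+3\eta .
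\]

\paragraph{Constructing the policy.}
Let $\tau$ be the oracle's policy. We draw $\kappa$ uniformly and simulate $\tau$ on $(s,\kappa)$. At a box element we open the box and compute the feedback. At the quit element we quit. At a stop element $(i,y)$, we stop if we have seen a value at most $u_i$. If we have not, we call this selection \emph{blind}. We then quit if $y=\kappa_i$, and continue the simulation at no cost otherwise.

\paragraph{Bounding the final cost.}
We pay no more than $\tau$ does, except for a penalty $T$ when a blind selection is correct. If this happens after more than $G$ blind selections, then $\tau$ has paid at least $Gu_0\ge T/\e$. In that case the penalty is at most $\e$ times the cost of $\tau$.

It remains to bound the probability that one of the first $G$ blind selections is correct. Fix $s$, and consider the run of $\tau$ in which every blind selection is told that it failed. This run agrees with the simulation until a blind selection is correct. The event that its $t$-th blind selection is $(i,y)$ does not depend on $\kappa_i$, because $\kappa_i$ has not been revealed by then. So that selection is correct with probability at most $1/P$. By a union bound, the first $G$ blind selections add at most $TG/P=\eta$ to the expected cost.

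Let $C_s$ be the cost of $\tau$ on $(s,\kappa)$, averaged over $\kappa$. Since $\bar p_s\le M_s/N$, our expected cost is at most
\[
(1+\e)\sum_s\frac{M_sC_s}{N}+\eta\le(1+\e)\,\alpha\big((1+\e)\Phi+3\eta\big)+\eta\le\beta(\Phi+4\eta).
\]
We make the policy deterministic by trying every $\kappa$.
\end{proof}

\subsection{Combining the phases}

\begin{proof}[Proof of Theorem~\ref{thm:costs}]
We also run the algorithm of Theorem~\ref{thm:alg} with $k=2$, and return the cheaper policy. The proof of that theorem does not use this section. We may therefore assume that $\alpha\le300\log m$.

\paragraph{Calculating the thresholds.}
Let $\rho=\lceil2400\log m\rceil$, so that $\rho\ge2\beta$. Let $K=\lceil1/\e\rceil$ and $Q=4\rho^{K+1}$. Then $\log Q=O(\e^{-1}\log\log m)$, which gives the stated $\Delta$. For a shift $d\in\{0,\dots,K-1\}$ define
\[
T_t=\e\,c_{\min}\,\rho^{\,d+tK},\qquad t\ge-1 .
\]
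Let $A_0$ be the set of all scenarios. In phase $t\ge0$ we run the policy of Main Lemma~\ref{lem:phase} for $A_t$, $T_t$ and $Q$. The scenarios that quit form $A_{t+1}$. They move to the next phase and do not actually pay the penalty. The last phase is the first one with $T_t\ge\sum_jc_j+\max_s\mu_s$. A scenario that quits in it opens all boxes, at a cost of at most the penalty. There are polynomially many phases. We try every shift and keep the best policy.

\paragraph{Bounding the final cost.}
Let $X_t$ be the expected amount paid in phase $t$, excluding penalties. Let $Y_t=T_t\,p(A_{t+1})$ for $t\ge-1$. As $4\beta T_t/Q\le T_{t-1}/2$, Main Lemma~\ref{lem:phase} gives
\[
X_t+Y_t\le\beta\sum_{s\in A_t}p_s\varphi_{T_t}(o_s)+\tfrac12Y_{t-1}.
\]
The scenarios with $o_s\le T_{t-1}/\rho$ contribute at most $Y_{t-1}/2$ to the first term on the right. Hence
\[
X_t+Y_t-Y_{t-1}\le\beta\sum_{s:\ T_{t-1}<\rho o_s}p_s\varphi_{T_t}(o_s).
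\]
Our cost is at most $\sum_tX_t$ plus the last $Y_t$, and $Y_{-1}\le\e c_{\min}\le\e\,\opt$. Summing over $t$ bounds our cost by
\[
\e\,\opt+\beta\sum_sp_s\Psi_s,\qquad\text{where}\quad\Psi_s=\sum_{t\ge0:\ T_{t-1}<\rho o_s}\varphi_{T_t}(o_s).
\]
In $\Psi_s$, a phase with $T_t<o_s$ contributes $2T_t$. The first phase with $T_t\ge o_s$ contributes at most $o_s$. A later phase contributes $o_s$ only if the preceding threshold lies in $[o_s,\rho o_s)$. Thus
\[
\Psi_s\le o_s+\sum_{t\ge0:\ T_t<o_s}2T_t+o_s\cdot\#\{t\ge0:\ o_s\le T_t<\rho o_s\}.
\]
Each number $\e c_{\min}\rho^i$ with $i\ge0$ is a threshold for exactly one shift. Summed over all shifts, the second term is therefore at most $4o_s$ and the third is at most $o_s$. So the average of $\Psi_s$ over the shifts is at most $(1+5\e)o_s$. The best shift gives cost $(1+O(\e))\,\alpha\,\opt$, and we rescale $\e$.
\end{proof}

\section{Trading Time for Approximation}

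We finally prove Theorem~\ref{thm:alg}. Fix a threshold $T$ and call a box \emph{good} if its realized value is at most $T$. A \emph{probe} for a set $S$ of scenarios is a policy that opens some boxes and halts. Let $Z$ be its transcript when the scenario is drawn conditioned on $S$. Its \emph{gain} is
\[
\mathbb{H}(Z)+\log m\cdot\Pr[\text{the probe opens a good box}],
\]
where $\mathbb{H}$ denotes entropy. Probabilities are conditioned on $S$ throughout the next subsection.

\subsection{Finding a probe}

\begin{mainLemma}\label{lem:probe}
In time $n^{O(k)}$ times a polynomial we can compute a probe for $S$ that costs at most $3T$ on every path and has the following property. If $\Pr[o_s\le T]\ge1/2$, then its gain is at least $\frac14\log k$.
\end{mainLemma}

\begin{proof}
Call a probe \emph{simple} if it has two stages. The first stage adaptively opens at most $k$ boxes of total cost at most $T$, and the probe halts at once if one of them is good. The second stage opens a \emph{batch} of boxes, which is determined by the first stage.

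\paragraph{A good simple probe exists.}
Let $\pi$ follow $\pi^*$, halting at the first good box or just before the opening cost exceeds $T$. By assumption, $\pi$ opens a good box with probability at least $1/2$. Call a node of its tree \emph{heavy} if it is reached with probability more than $1/k$, and \emph{light} otherwise. The heavy nodes form a subtree that contains the root and has fewer than $k$ leaves. Hence there are fewer than $k$ \emph{forks}, that is, nodes with at least two heavy children.

The first stage walks down the heavy subtree. At a fork it opens the box and moves to the child for the value seen, ending the stage if there is no such heavy child. At a node with exactly one heavy child it moves to that child without opening anything. At a node with no heavy child the stage ends. The batch consists of the boxes at all visited nodes. These lie on one path of $\pi$, so they cost at most $T$.

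Let $s$ be a scenario in which $\pi$ opens a good box but the probe does not. By induction along the path of $s$ in $\pi$, the first stage visits every heavy node of this path. So the probe opens all the boxes at these nodes. None of them is good, so the path reaches a light node. Every scenario with the same transcript as $s$ reaches the same light node. This transcript therefore has probability at most $1/k$.

Thus, with probability at least $1/2$, the probe opens a good box or produces a transcript of probability at most $1/k$. Since $k\le m$, its gain is at least $\frac12\log k$.

\paragraph{Choosing the batch.}
Fix a history of the first stage with no good box, and condition on it. The gain of a batch $J$ is
\[
F(J)=\mathbb{H}\big((v_j)_{j\in J}\big)+\log m\cdot\Pr[J\text{ contains a good box}].
\]
This function is monotone and submodular, and $F(\emptyset)=0$. Among boxes of cost at most $T$, repeatedly add one with the largest marginal gain per unit cost, until the total cost reaches $T$ or no box is left. The resulting set $J$ costs at most $2T$.

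Let $J^*$ be any set of cost at most $T$, and suppose that $F(J)<F(J^*)/2$. Then $J\not\supseteq J^*$, so $J$ costs at least $T$. By submodularity, every step gained at least $F(J^*)/(2T)$ per unit cost. This gives $F(J)\ge F(J^*)/2$, a contradiction. So $J$ has at least half the gain of any batch of cost at most $T$.

\paragraph{Choosing the first stage.}
There are at most $m(n+1)^k$ histories of the first stage. By the chain rule for entropy, the gain is additive over the steps of a probe. Dynamic programming therefore finds the best simple probe that uses the greedy batches. Its gain is at least half that of the probe constructed above.
\end{proof}

We evaluate logarithms to polynomially many bits. The gap between $\frac14$ above and $\frac15$ below absorbs the rounding errors.

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Phase $t\ge0$ uses the threshold $T_t=2^tc_{\min}$ and starts with $S=A_t$, where $A_0$ contains all scenarios. It repeats the following step. Compute the probe of Main Lemma~\ref{lem:probe} for $S$. If its gain is below $\frac15\log k$, \emph{give up} on $S$ and end the phase. Otherwise run it. If it opens a good box, stop and select the best value. If not, replace $S$ by the scenarios of $S$ that are consistent with the transcript.

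Let $A_{t+1}$ be the union of the sets given up in phase $t$. These sets are disjoint. In each of them, more than half of the probability has $o_s>T_t$. Therefore
\begin{equation}\label{eq:alive}
p(A_{t+1})\le2\Pr[o_s>T_t].
\end{equation}
In particular there are polynomially many phases. A probe with positive gain either splits $S$ or stops all of $S$, so each phase computes $O(m)$ probes.

Condition on $A_t$. By the chain rule, the expected sum of the gains of the probes run in phase $t$ equals the entropy of the phase's transcript plus $\log m$ times the probability of stopping. This is at most $2\log m$. So the phase runs at most $10\log m/\log k$ probes in expectation. Each costs at most $3T_t$, and a selected value is at most $T_t$. The expected cost of the phase is thus at most $\lambda T_t$, where $\lambda=31\log m/\log k$.

By~\eqref{eq:alive}, the overall expected cost is at most
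\[
\lambda\sum_{t\ge0}T_t\,p(A_t)\le\lambda\Big(c_{\min}+4\sum_{t\ge0}T_t\Pr[o_s>T_t]\Big)\le9\lambda\,\opt .
\]
The last step uses $c_{\min}\le\opt$ and $\sum_{t:\,T_t<o_s}T_t\le2o_s$.
\end{proof}

\subsection{Boxes with few values}

\begin{proposition}\label{prop:few}
Fix $b\ge2$. If all costs are $1$ and each box takes at most $b$ distinct values, then $\pb$ has a polynomial-time $O(\log m/\log\log\log m)$-approximation.
\end{proposition}
\begin{proof}
Run the same phases, but use the single box of largest gain as the probe. Let $d=\min\{T,m\}$, and suppose that $\Pr[o_s\le T\mid S]\ge1/2$. Then, conditioned on $S$, one of the first $d$ boxes of $\pi^*$ is good with probability at least $1/2$. The first $d$ levels of $\pi^*$ have at most $b^d$ nodes, so some box has gain at least $\log m/(2b^d)$.

We claim that some box also has gain at least $\log d/(8d)$. Suppose not, and let $q=1/(8d)$. Then every box is good with probability less than $q$. Every box also takes its most likely value with probability more than $1-q$, since otherwise its entropy would be at least $q\log(1/q)$. Consider the path of $\pi^*$ that follows the most likely values for up to $d$ steps. The policy leaves this path with probability less than $1/8$, and the path contains a good box with probability less than $1/8$. This is a contradiction.

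We give up on $S$ when the best gain is less than half the larger of these two bounds. Then~\eqref{eq:alive} still holds, and a phase opens $O(\min\{b^d,\ d\log m/\log d\})$ boxes in expectation. If $d\le\frac12\log_b\log m$, the first term is at most $\sqrt{\log m}$. Otherwise the second is $O(T\log m/\log\log\log m)$. The previous proof now applies with $\lambda=O(\log m/\log\log\log m)$.
\end{proof}

\appendix

\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Claim~\ref{cl:special}]
Turn each element into a box of the same cost. Its value is $0$ in the scenarios that the element covers. In the other scenarios its value exceeds $\sum_jc_j$ and encodes the feedback injectively. Merge identical scenarios. An $\msscf$ policy is then a $\pb$ policy of the same cost. Conversely, cut a $\pb$ policy off at the first zero value. Wherever it stops with a positive value, let it open the remaining boxes until it finds a zero. Neither change increases the cost, and the result is an $\msscf$ policy.
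\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:four}]
Let $c(s,t)$ be the cost of the cheapest test that separates $s$ from $t$. Use the instance from Theorem~\ref{thm:udt}, and give the guess of $s$ the cost $\gamma_s=\max_{t\ne s}c(s,t)$. Every decision tree pays at least $\gamma_s$ in scenario $s$. So the new optimum is at most $2\,\opt$.

We turn the oracle's policy into a decision tree. On each branch the consistent scenarios consist of \emph{live} ones, which the policy has not yet covered, and at most one \emph{pending} one. We stop when no live scenario is left. Tests are run as in the policy, and guesses of scenarios that are not live on the branch are skipped. Suppose that the policy guesses a live scenario $s$. If some $t$ is pending, we first run a cheapest test that separates $s$ from $t$, at cost at most $\gamma_s$. Then $s$ becomes pending on its branch. Every resulting branch continues as the policy does after a failed guess.

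Each test that we run costs no more than the element that prompted it. If $\ell\ge1$ scenarios are live at that point, all $\ell$ of them pay for the element in the policy. At most $\ell+1\le2\ell$ scenarios pay for the test in our tree. Hence the tree costs at most twice as much as the policy, which is at most $4\alpha\,\opt$.
\end{proof}

\end{document}
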